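\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\iot}{\iota(\theta)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\COO}[1]{\overline{\mathcal{O}_{#1}}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Hultman's criteria for rational smoothness]{An elementary proof
of Hultman's criteria for rational smoothness of symmetric orbit closures}
\author{Claude}
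\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a symmetric subgroup of a complex reductive group $G$ whose
orbits in the flag variety are parametrised by twisted identities.
Extending work of Carrell and Peterson, Hultman showed that the
rationally smooth locus of an orbit closure can be read off from the
degrees in a Bruhat graph, and that global rational smoothness amounts
to rank symmetry of a Bruhat interval. We give short proofs of both
theorems from classical topology. They use no Hecke modules,
$R$-polynomials, intersection cohomology or equivariant cohomology.

For $\Sp_{2n}(\C)\subset\SL_{2n}(\C)$, we also express the dimension of a
tangent space as a vertex degree, which explains why one vertex decides
the question in that case.
\end{abstract}

\maketitle

\section{Introduction}
Let $\theta$ be an involution of a connected complex reductive group
$G$, and put $K=G^\theta$. Fix a maximal torus $T$ and a Borel subgroup
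$B\supseteq T$, both $\theta$-stable, and let $W$ be the Weyl group. We
consider the situation in which the $K$-orbits $\OO_w$ in $X=G/B$ are
indexed by the set $\iot=\{\theta(x^{-1})x\mid x\in W\}$ of {\em twisted
identities}, and their closures are ordered by the Bruhat order. Write
$\rho$ for the rank function of this poset.

Hultman \cite{hultman} attached a {\em Bruhat graph} $\BG(w)$ to each
$w\in\iot$. His main theorem, Theorem \ref{th:local} below, says that
rational smoothness of $\COO{w}$ at $\OO_u$ is equivalent to all
vertices $v\ge u$ of $\BG(w)$ having degree $\rho(w)$. Its global
companion, Theorem \ref{th:global}, characterises the rationally smooth
$\COO{w}$ by rank symmetry of $[\id,w]$. When $\theta$ swaps the factors
of $G=G'\times G'$, these are the criteria of Carrell and Peterson
\cite{CP} for Schubert varieties.

The proof in \cite{hultman} follows the plan of \cite{CP}. It rests on
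the nonnegativity of Kazhdan-Lusztig-Vogan (KLV) polynomials, a deep
result from \cite{LV}. It also requires Vogan's recursion for
$R$-polynomials \cite{vogan}, the M\"obius function of $\iot$ obtained
from \cite{twisted}, Dyer's results on reflection subgroups \cite{dyer}
and, for the global criterion, an inequality of Brion \cite{brion}. The
purpose of this article is to do without all of these. There are two
steps.

First, we write down a slice $S$ to $\OO_u$ in $\COO{w}$. It is a
torus-stable cone in a vector space, and the coordinate axes it contains
correspond to the edges going up from $u$. Everything we need about
Bruhat graphs follows from this description.

Second, supposing $S\setminus\{0\}$ to be rationally smooth, we show that
$S$ is rationally smooth exactly when it contains $\dim S$ axes. The
number of axes is the Euler characteristic of the projectivisation $Y$ of
$S$, so the only real difficulty is to rule out odd homology in $Y$. If
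there are just $\dim S$ axes, a dimension count lets us move any
$(2k-1)$-cycle off one coordinate subspace. The torus then pushes it into
the complementary subspace, where $Y$ has real dimension at most $2k-2$.

The closest earlier work is that of Brion \cite{brion}, which builds on
Arabia's \cite{arabia}. The use of attractive slices to $K$-orbits and
the passage from $S$ to $Y$ are taken from \cite{brion}. The statement in
the second step (Proposition \ref{pr:cone}) is a special case of Brion's
general criterion, and the lower bound on the number of invariant curves
goes back to \cite{CP}. Brion's criterion, however, relies on
localisation in equivariant cohomology and on the equivariant formality
of rationally smooth projective varieties. The latter again comes from
deep theorems on intersection cohomology; cf.\ \cite{kirwan}. Our
contribution is to replace this input by the cycle pushing argument just
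outlined (Lemma \ref{le:odd}), which uses a one-parameter flow in the
spirit of Bia{\l}ynicki-Birula \cite{BB1}, and to extract the
combinatorics from the slice. No result specific to the criteria in
\cite{brion, CP, hultman} is assumed.

For $G=\SL_{2n}(\C)$, $K=\Sp_{2n}(\C)$, Hultman further proved, by a case
analysis, that it is enough to know the degree of $u$. This extends a
theorem of Deodhar \cite{deodhar}. We deduce it from a formula for
tangent spaces which is modelled on that of Lakshmibai and Seshadri
\cite{LS} for type $A$ Schubert varieties. McGovern's theorem
\cite{mcgovern} that smoothness and rational smoothness agree in this
case comes out at the same time.

Section \ref{se:prelim} lists the topological tools, and Section
\ref{se:theta} states the assumption on $\theta$. The two steps are
carried out in Sections \ref{se:BG} and \ref{se:main}. Section
\ref{se:bottom}, on which nothing else depends, treats the symplectic
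case.

\section{Rational smoothness and KLV polynomials}\label{se:prelim}
Varieties are complex, reduced and quasi-projective, but possibly
reducible. (Co)homology has rational coefficients. A variety $Z$ of pure
dimension $n$ is {\em rationally smooth} at $z$ if
$H^*(Z,Z\setminus\{y\})\cong H^*(\C^n,\C^n\setminus\{0\})$ for all $y$
near $z$. This is an open condition, and taking the product with a
manifold does not affect it. Besides the Gysin sequence, we use four
classical facts.
\begin{itemize}
\item[(T1)] {\em Triangulation.} A closed subvariety of a projective
variety is a deformation retract of some neighbourhood, and has no
(co)homology above its real dimension.
\item[(T2)] {\em Poincar\'e-Lefschetz duality.} If $Z$ is projective and
rationally smooth of dimension $n$, then
$H_i(Z,Z\setminus A)\cong H^{2n-i}(A)$ for each closed subvariety $A$.
\item[(T3)] {\em Transfer.} If a finite group $\Gamma$ acts algebraically
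on $Z$, then $H^*(Z/\Gamma)=H^*(Z)^\Gamma$, and $Z/\Gamma$ is rationally
smooth if $Z$ is.
\item[(T4)] {\em Fixed points.} A projective variety with a $\C^*$-action
has the same Euler characteristic $\chi$ as its fixed point set.
\end{itemize}
See \cite{bredon} for (T2) and (T3), and \cite{BB2} for (T4).

The results of \cite{hultman} are also phrased in terms of KLV
polynomials, so we recall the standard dictionary. In our setting the
stabilisers are connected (Lemma \ref{le:roots}), so no nontrivial
equivariant local systems occur, and $P_{v,w}(q^2)$ is the Poincar\'e
polynomial of the local intersection cohomology of $\COO{w}$ at a point
of $\OO_v$ \cite{LV}, \cite[Theorem 1.12]{vogan}. An open set is
rationally smooth if and only if this cohomology is trivial at each of
its points \cite{BM}. Hence ``$P_{v,w}=1$ for all $u\le v\le w$'' is
another way of saying that $\COO{w}$ is rationally smooth at $\OO_u$.
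Apart from this rewording, KLV polynomials play no role below.

\section{The assumption on the involution}\label{se:theta}
Each $K$-orbit in $X$ contains a point $gB$ such that $\theta(g^{-1})g$
normalises $T$. The Richardson-Springer map $\varphi$ sends the orbit to
the class of $\theta(g^{-1})g$ in $W$. We adopt the standing assumption
of \cite{hultman}.

\begin{hypothesis}\label{hy:theta}
The group $K$ is connected, and $\varphi$ sends the dense orbit into
$\iot$.
\end{hypothesis}

By \cite[Proposition 9.16]{RS}, $\varphi$ is then an isomorphism from the
closure order on the orbits to the Bruhat order on $\iot$. This defines
$\OO_u=\varphi^{-1}(u)$. Thus, $\OO_u$ is the orbit of $xB$ whenever
$u=\theta(x^{-1})x$, $x\in W$. We put
\[
\rho(u)=\dim\OO_u-\dim\OO_\id .
\]
This is the rank function of $\iot$; see \cite{RS} or Remark
\ref{re:rank}.

Let $\g$ and $\kk$ be the Lie algebras of $G$ and $K$. For a root
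$\alpha$, we have the reflection $s_\alpha$, the rank one semisimple
subgroup $G_\alpha$ and a root vector $e_\alpha\in\g_\alpha$, scaled so
that $[e_\alpha,e_{-\alpha}]$ is the coroot. We call $\alpha$ {\em
complex} if $\theta\alpha\ne\alpha$.

Let $T_K$ be the identity component of $T^\theta$. The restriction of
$\alpha$ to $T_K$ may be identified with
$\bar\alpha=(\alpha+\theta\alpha)/2$. It is nonzero, as $\theta$
preserves the positive roots. So the centraliser of $T_K$ in $G$ is $T$,
and $T_K$ is a maximal torus of the reductive group $K$. The following
facts are well known.

\begin{lemma}\label{le:roots}
Let $\alpha$, $\beta$ be roots and $x\in W$.
\begin{itemize}
\item[(i)] If $\theta\alpha=\alpha$, then $\g_\alpha\subseteq\kk$.
\item[(ii)] If $\alpha$ is complex, then $\alpha\perp\theta\alpha$, and
$G_\alpha$ commutes with $G_{\theta\alpha}$.
\item[(iii)] If $\bar\alpha$ and $\bar\beta$ are proportional, then
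$\beta\in\{\pm\alpha,\pm\theta\alpha\}$.
\item[(iv)] The stabiliser of $xB$ in $K$ is the semidirect product of
$T_K$ and a unipotent group.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, $\theta$ negates $e_\alpha$ and $e_{-\alpha}$. For
$g=\exp(\frac{\pi}{4}(e_\alpha-e_{-\alpha}))$, the element
$\theta(g^{-1})g=g^2$ then represents $s_\alpha$. Thus $s_\alpha\in\iot$,
although twisted identities have even length.

For (ii), it suffices that neither of $\alpha\pm\theta\alpha$ is a root.
The difference is not, since $\theta$ negates it. If the sum were, its
root vector $[e_\alpha,\theta e_\alpha]$ would be negated by $\theta$,
contrary to (i).

Each set $\{\alpha,\theta\alpha\}$ contributes to $\kk$ one line of
$T_K$-weight $\bar\alpha$, spanned by $e_\alpha+\theta e_\alpha$. As $K$
is reductive, only two of these lines have weight proportional to
$\bar\alpha$. This gives (iii).

Finally, $xBx^{-1}\cap\theta(xBx^{-1})=T\ltimes U$ with $U$ unipotent and
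$\theta$-stable, so the stabiliser is $T^\theta\ltimes U^\theta$. Here
$T^\theta=T_K$, because $T_K$ is its own centraliser in the connected
group $K$.
\end{proof}

\section{Bruhat graphs and slices}\label{se:BG}

\begin{definition}[\cite{hultman}]
Distinct $u,v\in\iot$ are {\em neighbours} if $v=\theta(t)ut$ for a
reflection $t\in W$. The {\em Bruhat graph} $\BG(w)$ is the graph that
this relation defines on $\{u\in\iot\mid u\le w\}$. The degree of $u$ in
it is denoted by $\deg_w(u)$.
\end{definition}

We shall compare degrees with the following geometric quantity.

\begin{definition}\label{de:cone}
Let a torus act diagonally on $\C^m$ with pairwise nonproportional
weights, all positive on some one-parameter subgroup $\lambda$. A {\em
cone} is a nonempty closed subvariety $S\subseteq\C^m$ which is
torus-stable and of pure dimension. We write $\ax(S)$ for the number of
coordinate axes contained in $S$.
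\end{definition}

Fix $u=\theta(x^{-1})x$ and let $p=xB\in\OO_u$. Say that a complex root
$\alpha$ is {\em outgoing} at $x$ if both $x^{-1}\alpha$ and
$x^{-1}\theta\alpha$ are negative. Define
\[
E=\bigoplus_{\{\alpha,\theta\alpha\}\text{ outgoing}}
\C(e_\alpha-\theta e_\alpha),
\qquad
\sigma:E\to X,\quad \sigma(z)=\exp(z)p .
\]
The map $\sigma$ is $T_K$-equivariant. We take the summands of $E$ as
coordinate axes. Their weights $\bar\alpha$ are pairwise nonproportional
by Lemma \ref{le:roots}(iii). They are positive on
$\lambda=\nu+\theta\nu$, where $\nu$ is any one-parameter subgroup of $T$
which is positive on the roots $\alpha$ with $x^{-1}\alpha<0$. For
$w\ge u$, the {\em slice} is $S_{u,w}=\sigma^{-1}(\COO{w})$.

\begin{lemma}\label{le:slice}
The slice $S=S_{u,w}$ is a cone of dimension $\rho(w)-\rho(u)$. For each
$z\in S$, the analytic germ of $\COO{w}$ at $\sigma(z)$ is the product of
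the germ of $S$ at $z$ and a smooth germ of dimension $\dim\OO_u$.
Moreover, $\dim E=\dim X-\dim\OO_u$, and $\sigma$ maps $E\setminus\{0\}$
into $\bigcup_{v>u}\OO_v$.
\end{lemma}
\begin{proof}
Let $\bb_x$ be the Lie algebra of $xBx^{-1}$. Then
$\g=(\kk+\bb_x)\oplus E$. Indeed, $\kk+\bb_x$ contains the Lie algebra of
$T$ and the root spaces of the $\theta$-fixed roots. For complex
$\alpha$, it contains $\g_\alpha\oplus\g_{\theta\alpha}$ unless $\alpha$
is outgoing, in which case it meets this plane in
$\C(e_\alpha+\theta e_\alpha)$.

Choose a complement $\mathfrak{c}$ to $\kk\cap\bb_x$ in $\kk$, so that
$\dim\mathfrak{c}=\dim\OO_u$. By the inverse function theorem, the map
$\mathfrak{c}\times E\to X$, $(y,z)\mapsto\exp(y)\sigma(z)$, is a local
analytic isomorphism at the origin. The preimage of $\COO{w}$ is
$\mathfrak{c}\times S$. This gives $\dim E$, and it proves the claim
about germs for $z$ near $0$. Since $\lambda$ contracts $S$ to $0$, that
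claim holds for all $z\in S$. In particular, $S$ has pure dimension
$\rho(w)-\rho(u)$.

If $\sigma(z)\in\OO_v$, contracting $z$ shows that $p\in\COO{v}$, that
is, $v\ge u$. Equality forces $z=0$, because $S_{u,u}$ is a cone of
dimension zero.
\end{proof}

\begin{lemma}\label{le:degree}
The element $u$ has $\rho(u)$ neighbours below it, and all its other
neighbours lie above it. For $w\ge u$, we have
$\deg_w(u)=\rho(u)+\ax(S_{u,w})$. Equivalently,
\begin{equation}\label{eq:defect}
\deg_w(u)-\rho(w)=\ax(S_{u,w})-\dim S_{u,w}.
\end{equation}
\end{lemma}
\begin{proof}
Writing reflections as $t=x^{-1}s_\alpha x$, we see that the neighbours
of $u$ are the elements
$u_\alpha=\theta(x^{-1})s_{\theta\alpha}s_\alpha x$ with $\alpha$
complex. Note that $s_\alpha p\in\OO_{u_\alpha}$. The $\theta$-fixed
vectors negated by $s_{\theta\alpha}s_\alpha$ are the multiples of
$\bar\alpha$. By Lemma \ref{le:roots}(iii), the neighbours therefore
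correspond bijectively to the quadruples $\{\pm\alpha,\pm\theta\alpha\}$
of complex roots. In particular, their number does not depend on $u$.

Suppose $\alpha$ is outgoing at $x$, and let $B_\alpha$ be the Borel
subgroup of $G_\alpha$ containing $\exp\g_{-\alpha}$. Both $B_\alpha$ and
$\theta(B_\alpha)$ fix $p$. By Lemma \ref{le:roots}(ii),
$(g,g')\mapsto g\theta(g')p$ thus defines a map from
$(G_\alpha/B_\alpha)^2=\PP^1\times\PP^1$ to $X$. It turns the diagonal
action of $h\in G_\alpha$ into the action of $h\theta(h)\in K$. Since
$G_\alpha$ is doubly transitive on $\PP^1$, all points off the diagonal
are sent to one $K$-orbit. Among them are $(s_\alpha,1)$ and
$(\exp(ce_\alpha),\exp(-ce_\alpha))$ for $c\ne0$. Hence,
\[
\sigma\bigl(c(e_\alpha-\theta e_\alpha)\bigr)\in\OO_{u_\alpha}
\quad\text{for all }c\neq0 .
\]
So $u_\alpha>u$ by Lemma \ref{le:slice}, and the axis of $\alpha$ lies in
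$S_{u,w}$ if and only if $u_\alpha\le w$.

If neither of $\pm\alpha$ is outgoing at $x$, then one of them is
outgoing at $s_\alpha x$, since $s_\alpha$ negates $\alpha$ and fixes
$\theta\alpha$. The previous paragraph, applied to $s_\alpha x$, gives
$u>u_\alpha$.

Thus, $u$ has $\dim E=\dim X-\dim\OO_u$ neighbours above it, of which
$\ax(S_{u,w})$ belong to $\BG(w)$, and the rest lie below it. The number
of the latter is therefore $\rho(u)$ plus a constant. Taking $u=\id$
shows that the constant is zero.
\end{proof}

\section{The criteria for rational smoothness}\label{se:main}
Let $S\subseteq\C^m$ be any cone of dimension $d\ge1$, and let
$a_1,\dots,a_m>0$ be the weights of $\lambda$. The quotient
\[
Y=(S\setminus\{0\})/\lambda(\C^*)
\]
is a closed subvariety of a weighted projective space, of pure dimension
$d-1$. By nonproportionality, the torus has a one-parameter subgroup
$\mu$, with weights $b_i$ say, for which the slopes $c_i=b_i/a_i$ are
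distinct. Number the coordinates so that $c_1<\dots<c_m$. We call a
coordinate {\em marked} if its axis lies in $S$.

\begin{lemma}\label{le:count}
If all but $k$ of the marked coordinates vanish on a closed
$\lambda$-stable subvariety $Z\subseteq S$, then $\dim Z\le k$. Moreover,
$\chi(Y)=\ax(S)\ge d$.
\end{lemma}
\begin{proof}
Let $z_i$ be the first nonzero coordinate of $z\in S\setminus\{0\}$. As
the real number $t>0$ tends to $0$, the point $\mu(t)\lambda(t^{-c_i})z$
of $S$ tends to $(0,\dots,z_i,\dots,0)$. So this coordinate is marked.
Consequently, the $k$ remaining marked coordinates have no common zero on
$Z$ except the origin. Every component of $Z$ contains the origin, whence
$\dim Z\le k$. The case $Z=S$ gives $\ax(S)\ge d$.

As the slopes are distinct, the fixed points of $\mu$ in $Y$ are the
images of the axes in $S$. Now apply (T4).
\end{proof}

The next lemma is the heart of the proof.

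\begin{lemma}\label{le:odd}
If $Y$ is rationally smooth and $\ax(S)=d$, then $Y$ has no homology in
odd degrees.
\end{lemma}
\begin{proof}
We must show $H_{2k-1}(Y)=0$ for $1\le k\le d-1$. Let $z_j$ be the $k$th
marked coordinate, and consider the closed subvarieties
\[
Y_0=\{z_{j+1}=\dots=z_m=0\},\qquad Y_\infty=\{z_1=\dots=z_j=0\}
\]
of $Y$. By Lemma \ref{le:count}, $\dim Y_0\le k-1$ and
$\dim Y_\infty\le d-k-1$. Duality (T2) yields
\[
H_{2k-1}(Y,Y\setminus Y_\infty)\cong H^{2(d-k)-1}(Y_\infty)=0 .
\]
Every class in $H_{2k-1}(Y)$ is therefore represented by a cycle $\gamma$
which avoids $Y_\infty$.

The continuous function $f:Y\to[0,\infty]$ given by
\[
f(z)=\sum_{i>j}|z_i|^{1/a_i}\Big/\sum_{i\le j}|z_i|^{1/a_i}
\]
has zero set $Y_0$ and is bounded on the compact support of $\gamma$. For
$0<t\le1$, it satisfies $f(\mu(t)z)\le t^{c_{j+1}-c_j}f(z)$. Since $Y$ is
compact, the homologous cycle $\mu(t)\gamma$ lies in any prescribed
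neighbourhood of $Y_0$ once $t$ is small. By (T1), the class of $\gamma$
comes from $H_{2k-1}(Y_0)=0$.
\end{proof}

\begin{proposition}[cf.\ \cite{brion}]\label{pr:cone}
Let $S$ be a cone such that $S\setminus\{0\}$ is rationally smooth. Then
$S$ is rationally smooth if and only if $\ax(S)=\dim S$.
\end{proposition}
\begin{proof}
The case $S=\{0\}$ is trivial, so we may use the notation above. To begin
with, $Y$ is rationally smooth. Indeed, put $S_i=S\cap\{z_i=1\}$. The map
$(t,z)\mapsto\lambda(t)z$ is a covering
$\C^*\times S_i\to S\cap\{z_i\ne0\}$, so $S_i$ is rationally smooth. The
chart $\{z_i\neq0\}$ of $Y$ is the quotient of $S_i$ by the $a_i$th roots
of unity, and (T3) applies.

Let $N=a_1\cdots a_m$, and let the group $\Gamma$ of $N$th roots of unity
act through $\lambda$. It acts trivially on $H^*(S\setminus\{0\})$, since
$\C^*$ is connected. So $(S\setminus\{0\})/\Gamma$ has the same
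cohomology as $S\setminus\{0\}$. It is a principal $\C^*$-bundle over
$Y$, namely the pull-back of $\C^m\setminus\{0\}\to\PP^{m-1}$ along the
finite map $z\mapsto[z_1^{N/a_1}:\dots:z_m^{N/a_m}]$. Its Chern class $h$
is thus ample up to sign, and $1,h,\dots,h^{d-1}$ are nonzero.

As $S$ is contractible, it is rationally smooth if and only if
$S\setminus\{0\}$ has the cohomology of a $(2d-1)$-sphere. By the Gysin
sequence
\[
\cdots\to H^{i-2}(Y)\xrightarrow{\ h\ }H^i(Y)\to H^i(S\setminus\{0\})
\to H^{i-1}(Y)\to\cdots,
\]
this happens if and only if $1,h,\dots,h^{d-1}$ span $H^*(Y)$. If they
do, then $\ax(S)=\chi(Y)=d$. Conversely, if $\ax(S)=d$, Lemmata
\ref{le:count} and \ref{le:odd} give $\dim H^*(Y)=\chi(Y)=d$, so they do
span.
\end{proof}

Hultman's two criteria now follow.

\begin{theorem}\label{th:local}
For $u\le w$ in $\iot$, these statements are equivalent:
\begin{itemize}
\item[(i)] $\deg_w(v)=\rho(w)$ whenever $u\le v\le w$.
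\item[(ii)] $\COO{w}$ is rationally smooth at $\OO_u$; in other words,
$P_{v,w}=1$ whenever $u\le v\le w$.
\end{itemize}
\end{theorem}
\begin{proof}
We use descending induction on $u$. Each of the two statements for $u$
implies the same statement for all $v$ with $u<v\le w$. For (ii), this is
because the rationally smooth locus is open and $K$-stable. By induction,
we may therefore assume that both hold for all such $v$.

By Lemma \ref{le:slice}, $S_{u,w}\setminus\{0\}$ is then rationally
smooth, and (ii) says that $S_{u,w}$ is. By \eqref{eq:defect}, (i) says
that $\ax(S_{u,w})=\dim S_{u,w}$. Proposition \ref{pr:cone} finishes the
proof.
\end{proof}

\begin{remark}\label{re:rank}{\em
Lemma \ref{le:count} and \eqref{eq:defect} also give the Deodhar type
inequality $\deg_w(u)\ge\rho(w)$ for all $u\le w$. If $w$ covers $u$,
then $\deg_w(u)\le\rho(u)+1$ by Lemma \ref{le:degree}, so
$\rho(w)=\rho(u)+1$. This confirms that $\rho$ is the rank function.
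}\end{remark}

\begin{theorem}\label{th:global}
For $w\in\iot$, these statements are equivalent:
\begin{itemize}
\item[(i)] For each $i$, the ranks $i$ and $\rho(w)-i$ occur equally
often in the interval $[\id,w]$ of $\iot$.
\item[(ii)] $\BG(w)$ is a regular graph.
\item[(iii)] $\COO{w}$ is rationally smooth; in other words, $P_{u,w}=1$
whenever $u\le w$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): We count edges as in \cite{CP, hultman}. By Lemma
\ref{le:degree} there are $\sum_{u\le w}\rho(u)$ of them, so (i) makes
the average degree $\rho(w)$. By Remark \ref{re:rank}, no degree is
smaller than that.

(ii) $\Rightarrow$ (iii): The common degree is $\deg_w(w)=\rho(w)$, so
Theorem \ref{th:local} applies with $u=\id$.

(iii) $\Rightarrow$ (i): By Lemma \ref{le:roots}(iv), every orbit is
homotopy equivalent to $K/T_K$, and the closed orbit $\OO_\id$ is the
flag variety of $K$. All orbits thus have the same cohomology. It lies in
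even degrees, and $F(q)=\sum_i\dim H^{2i}(\OO_\id)q^i$ is palindromic of
degree $\dim\OO_\id$. By Poincar\'e duality on the manifold $\OO_u$, the
compactly supported cohomology $H_c^*(\OO_u)$ is even, with generating
polynomial $q^{\dim\OO_u}F(q^{-1})=q^{\rho(u)}F(q)$. When $\COO{w}$ is
built up one orbit at a time, the long exact sequences therefore split,
and
\[
\sum_i\dim H^{2i}(\COO{w})q^i=F(q)\sum_{u\le w}q^{\rho(u)}.
\]
Under (iii), the left hand side is palindromic by (T2). Hence, so is
$\sum_{u\le w}q^{\rho(u)}$.
\end{proof}

\section{The bottom vertex in the symplectic case}\label{se:bottom}
Now let $G=\SL_{2n}(\C)$ and $\theta(g)=J^{-1}(g^\top)^{-1}J$, where $J$
is invertible, skew-symmetric and antidiagonal. Then $K=\Sp_{2n}(\C)$,
and Hypothesis \ref{hy:theta} holds \cite[Example 10.4]{RS}. Take $T$
diagonal and $B$ upper triangular, and let $w_0\in W$ be the longest
permutation.

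The matrix $g^\top Jg=J\theta(g^{-1})g$ is skew-symmetric, and the rank
of its upper left $i\times j$ corner depends only on $KgB$. For
$gB\in\OO_v$, denote this rank by $r_{ij}(v)$. Taking $g$ monomial shows
that it is the corresponding rank for the permutation matrix of $w_0v$.
The usual description of the Bruhat order \cite[Theorem 2.1.5]{BjBr} thus
says that $v\le w$ if and only if $r_{ij}(v)\le r_{ij}(w)$ for all $i,j$.
Such rank conditions are known to be expressible by Pfaffians; see
\cite{MP}. We need only one Pfaffian for each missing edge.

\begin{theorem}\label{th:tangent}
For $u\le w$, the Zariski tangent space of $\COO{w}$ at a point of
$\OO_u$ has dimension $\dim\OO_\id+\deg_w(u)$.
\end{theorem}
\begin{proof}
Let $S=S_{u,w}$. By Lemmata \ref{le:slice} and \ref{le:degree}, we must
show that the tangent space of $S$ at $0$ has dimension $\ax(S)$. Being
$T_K$-stable, it is spanned by axes of $E$. So it suffices to prove that
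an axis $L\not\subseteq S$ is not tangent to $S$ at $0$.

Represent $x$ by a monomial matrix. For $z\in E$ and $g=\exp(z)x$, put
\[
A(z)=g^\top Jg=x^\top J\exp(2z)x .
\]
A nonzero $z\in L$ has two nonzero entries, and $z^2=0$ by Lemma
\ref{le:roots}(ii). Along $L$, the matrix $A(z)$ therefore varies
linearly, and only in one entry and its mirror image. Hence, the Pfaffian
of any principal submatrix has degree at most one on $L$.

Pick $y\in L\setminus S$, say with $\sigma(y)\in\OO_v$. Then
$r_{ij}(v)>r_{ij}(w)$ for some $i,j$, and by skew-symmetry we may take
$i\le j$. In the upper left $j\times j$ corner of $A(y)$, choose
$r_{ij}(v)$ independent rows among the first $i$, and extend them to a
maximal independent set of rows, indexed by $M$. The columns indexed by
$M$ span the column space of the corner, so the principal submatrix
$A_M(y)$ is nonsingular. For $z\in S$, on the other hand, the first $i$
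rows of the corner have rank at most $r_{ij}(w)$, so $A_M(z)$ is
singular. Thus, the Pfaffian of $A_M$ vanishes on $S$ and restricts to a
nonzero linear function on $L$. It follows that $L$ is not tangent to
$S$.
\end{proof}

\begin{corollary}[\cite{hultman, mcgovern}]
For $u\le w$, these statements are equivalent:
\begin{itemize}
\item[(i)] $\deg_w(u)=\rho(w)$.
\item[(ii)] $\COO{w}$ is smooth at $\OO_u$.
\item[(iii)] $\COO{w}$ is rationally smooth at $\OO_u$.
\item[(iv)] $\deg_w(v)=\rho(w)$ whenever $u\le v\le w$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{th:tangent} gives (i) $\Rightarrow$ (ii), and Theorem
\ref{th:local} gives (iii) $\Rightarrow$ (iv). The implications
(ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (i) are trivial.
\end{proof}

Since the dimension of the tangent space is upper semicontinuous, Theorem
\ref{th:tangent} also recovers Hultman's monotonicity result:
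$\deg_w(u)\ge\deg_w(v)$ for $u\le v\le w$.

\end{document}
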